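\documentclass[11pt,a4paper]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ran}{ran}
\newcommand{\C}{{\mathscr C}}

\title[Ideal clones: A short proof]{Ideal clones: A short proof of a
theorem of Goldstern and Pinsker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The operations which preserve an ideal of subsets of a given set form
a clone. Answering a question of G.~Cz\'edli and L.~Heindorf,
M.~Goldstern and M.~Pinsker proved that one of two particular such
clones on $\omega\times\omega$ covers the other. We give a short,
self-contained proof, in which the points of $\omega\times\omega$ are
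read as the arrows of a directed graph.
\end{abstract}

\maketitle

\section{Ideals and their clones}

A \emph{clone} on an infinite set $X$ is a set of finitary operations
on $X$ which is closed under composition and includes the projections.
Under inclusion, the clones on $X$ form a complete lattice $\Cl(X)$;
see \cite{survey} for a survey. Every ideal $K$ of subsets of $X$
determines a clone $\C_K$, whose $m$-ary members are the operations
$g$ such that $g[A^m]\in K$ whenever $A\in K$. In particular, $\C_K$
contains every operation whose range belongs to $K$.

Goldstern and Shelah \cite{GS} used the clones of prime ideals to
reprove Rosenberg's theorem \cite{Ros} that $\Cl(X)$ has
$2^{2^{|X|}}$ dual atoms, or \emph{precomplete} clones. For countable
$X$, Cz\'edli and Heindorf \cite{CH} characterized the ideals whose
clones are precomplete, and raised three problems. The first was
settled by Beiglb\"ock, Goldstern, Heindorf and Pinsker \cite{BGHP}.
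The second, which is our subject, was settled by Goldstern and Pinsker
\cite{GP}.

\section{The question and the theorem}

Let $X=\omega\times\omega$, and call $L_n:=\omega\times\{n\}$ the
$n$-th \emph{line}. The \emph{width} of $A\subseteq X$ is
$\sup_n|A\cap L_n|$. The two ideals in question are
\begin{align*}
  I&:=\{A\subseteq X: A\text{ has finite width}\},\\
  J&:=\{A\subseteq X: A\cap L_n\text{ is finite for every }n\}.
\end{align*}
Thus $I\subseteq J$. Having shown that $\C_I\subsetneq\C_J$, Cz\'edli
and Heindorf asked:

\begin{prob}
Does $\C_J$ cover $\C_I$, in the sense that no clone lies strictly
between the two?
\end{prob}

By \cite{GP}, it does. We prove this in the following form.

\begin{thm}\label{thm.main}
We have $\C_I\subsetneq\C_J$, and every clone which properly contains
$\C_I$ contains $\C_J$. In particular, $\C_J$ covers $\C_I$.
\end{thm}

Only the proof is new: this form of the statement can also be deduced
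by combining \cite{GP} with \cite{BGHP}, where $\C_J$ is shown to be
the only precomplete clone above $\C_I$.

The proof in \cite{GP}, the only earlier one known to us, first
reduces an $m$-ary operation to a ``hereditarily thrifty'' partial
operation, by one decomposition for each subset of its variables. It
then generates the reduced operation using auxiliary functions indexed
by a set of variables and one further variable. Our argument applies
directly to every operation in $\C_J$. It needs no such reduction and
no partial operations, and the final width estimate of \cite{GP} is
replaced by a count of the walks in a graph of bounded out-degree.

We use no earlier result, but we do use earlier ideas. From \cite{GP}
comes the device of an operation $Q\in\C_I$ which copies a given
operation when its additional arguments permit it to do so.
Lemma~\ref{lem.threshold} is a variant of the lemma of \cite{GP} on
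preimages of lines under thrifty functions, and locating the
components of a tuple one after another, as our walk does, is also an
idea from that paper. The factorization through operations of small
range in Lemma~\ref{lem.range} is a standard one; compare
\cite[Lemma~15]{BGHP}.

\section{The proof}

There are two parts. In the first we show that $\C_J$ is generated by
$\C_I$ together with the operations whose range belongs to $J$
(Corollary~\ref{cor.decomposition}). In the second we obtain all of
the latter from $\C_I$ and any one operation outside $\C_I$
(Lemma~\ref{lem.range}).

As in \cite{GP}, a point $d\in X$ is written $(d^x|d^y)$, and the
components of a tuple $u\in X^m$ are $u_1,\ldots,u_m$. We regard the
point $(x|y)$ as an \emph{arrow from $y$ to $x$}. A set $A\subseteq X$
is then a directed graph on $\omega$, possibly with loops, in which
the vertex $n$ has out-degree $|A\cap L_n|$. So $A\in J$ means that
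the out-degrees are finite, and $A\in I$ means that they have a common
finite bound.

\begin{defn}
For $A\subseteq X$ and $r\geq1$, let $W_r(A)$ be the set of all
$(x|y)\in X$ such that some directed walk in $A$, consisting of at
least one and at most $r$ arrows, leads from $y$ to $x$.
\end{defn}

Note that $A\subseteq W_r(A)$, and that $W_r$ preserves inclusions.

\begin{fact}\label{fact.walks}
If $A\in I$, then $W_r(A)\in I$. If $A\in J$, then $W_r(A)\in J$.
\end{fact}

\begin{proof}
If all out-degrees are at most $w$, then at most $w+w^2+\cdots+w^r$
such walks start at any given vertex. If all out-degrees are finite,
then finitely many do.
\end{proof}

\subsection*{Part 1: Describing $\C_J$--functions by short walks}

The main lemma says that the value of an operation is traced by a
short walk, which uses only the arguments and the arrows of one fixed
graph in $J$.

\begin{lem}\label{lem.walk}
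For every $m$-ary $g\in\C_I\cup\C_J$ there is $B\in J$ such that
\[
  g(u)\in W_{2m+1}\bigl(B\cup\{u_1,\ldots,u_m\}\bigr)
  \qquad\text{for all }u\in X^m.
\]
\end{lem}

We first deduce from it what we need for the theorem.

\begin{cor}\label{cor.decomposition}
We have $\C_I\subseteq\C_J$. Moreover, every $g\in\C_J$ has the form
\[
  g(u)=Q\bigl(u,h_1(u),\ldots,h_r(u)\bigr),
\]
where $Q\in\C_I$ and $\ran(h_j)\in J$ for all $j$.
\end{cor}

\begin{proof}
Let $g\in\C_I\cup\C_J$ be $m$-ary, take $B$ from
Lemma~\ref{lem.walk}, and put $r:=2m+1$. For $A\in J$ we have
$g[A^m]\subseteq W_r(B\cup A)\in J$ by Fact~\ref{fact.walks}. This
proves $\C_I\subseteq\C_J$.

For $u\in X^m$ and $v\in X^r$, define
\[
  Q(u,v):=
  \begin{cases}
    g(u)&\text{if }g(u)\in W_r(\{u_1,\ldots,u_m,v_1,\ldots,v_r\}),\\
    u_1&\text{otherwise.}
  \end{cases}
\]
Then $Q[A^{m+r}]\subseteq W_r(A)$ for every $A\subseteq X$, so
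$Q\in\C_I$ by Fact~\ref{fact.walks}. For each $u$, choose a walk as
provided by Lemma~\ref{lem.walk}, and list those of its arrows which
lie in $B$ as $h_1(u),\ldots,h_r(u)$, filling any unused places with
$(0|0)$. Then $\ran(h_j)\subseteq B\cup\{(0|0)\}\in J$, and
$(u,h_1(u),\ldots,h_r(u))$ always falls under the first case in the
definition of $Q$.
\end{proof}

The graph $B$ will come from the next lemma. For $k\in\omega$, let
$S_k$ be the finite square $\{0,\ldots,k\}\times\{0,\ldots,k\}$.

\begin{lem}\label{lem.threshold}
Let $g\in\C_I\cup\C_J$ be $m$-ary. For every $k\in\omega$ there is
$\varphi(k)\in\omega$ such that each $u\in X^m$ with $g(u)^y\leq k$
and $g(u)^x>\varphi(k)$ has a component $u_i\notin S_k$ with
$u_i^y\leq\varphi(k)$.
\end{lem}

\begin{proof}
Assume that this fails for $k$. Then for every $\ell\in\omega$ there
is a tuple $u$ with
\[
  g(u)^y\leq k,\qquad g(u)^x>\ell,\qquad
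  u_i^y>\ell\ \text{ whenever }u_i\notin S_k.
\]
Recursively choose such tuples $u^0,u^1,\ldots$ for numbers
$\ell_0<\ell_1<\cdots$, taking $\ell_{t+1}$ greater than all
$y$-coordinates occurring in $u^t$. Let $A$ be the set of all
components of these tuples. The components of $u^t$ outside $S_k$ have
their $y$-coordinates strictly between $\ell_t$ and $\ell_{t+1}$.
Hence $A\setminus S_k$ has width at most $m$, and $A\in I$. Since
$I\subseteq J$, it follows that $g[A^m]\in J$, whether $g\in\C_I$ or
$g\in\C_J$. But the points $g(u^t)\in g[A^m]$ lie in
$L_0\cup\cdots\cup L_k$ and have unbounded $x$-coordinates, a
contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.walk}]
With $\varphi$ as in Lemma~\ref{lem.threshold}, put
\[
  B:=\{(b|k)\in X: b\leq\varphi(k)\}\in J.
\]
Fix $u\in X^m$ and write $g(u)=(x|n)$. We construct a walk from $n$ to
$x$. Starting at $k=n$, we apply the following rule to the current
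vertex $k\geq n$.
\begin{enumerate}
\item If $x\leq\varphi(k)$, go to $x$ along the arrow $(x|k)\in B$,
  and stop.
\item If $x>\varphi(k)$, then Lemma~\ref{lem.threshold} gives a
  component $u_i=(a|b)\notin S_k$ with $b\leq\varphi(k)$. Go to $b$
  along the arrow $(b|k)\in B$, and if $a>b$, continue to $a$ along
  the arrow $u_i$. Apply the rule again at the vertex just reached,
  which is $k':=\max\{a,b\}$.
\end{enumerate}
In case (2) we have $k'>k$, because $u_i\notin S_k$. So $S_{k'}$
contains both $S_k$ and $u_i$, and therefore contains more components
of $u$ than $S_k$ does. Consequently case (2) occurs at most $m$
times, using at most two arrows each time, after which case (1) ends
the walk with one more arrow.
\end{proof}

\subsection*{Part 2: Generating functions with range in $J$}

It remains to produce the operations $h_j$ of
Corollary~\ref{cor.decomposition}.

\begin{lem}\label{lem.range}
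Let $f$ be any operation on $X$ outside $\C_I$. Then every operation
$h$ with $\ran(h)\in J$ lies in the clone generated by
$\{f\}\cup\C_I$.
\end{lem}

The theorem follows at once from this lemma and Part~1.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Corollary~\ref{cor.decomposition} gives $\C_I\subseteq\C_J$. The
inclusion is proper: the set $T:=\{(x|y):x\leq y\}$ belongs to
$J\setminus I$, so any map $X\to T$ which sends
$\{0\}\times\omega\in I$ onto $T$ belongs to $\C_J\setminus\C_I$. A
clone properly containing $\C_I$ contains all operations with range in
$J$ by Lemma~\ref{lem.range}, and hence all of $\C_J$ by
Corollary~\ref{cor.decomposition}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.range}]
Let $f$ be $p$-ary, and pick $A\in I$ with $D:=f[A^p]\notin I$. The
sets $R_n:=\ran(h)\cap L_n$ are finite, while $D$ still has infinite
width after any finite number of its points are removed. We can
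therefore recursively choose pairwise disjoint sets $D_n\subseteq D$,
each contained in a single line, with $|D_n|=|R_n|$.

Let $s:X\to X$ map each $D_n$ onto $R_n$, and all remaining points to
$(0|0)$. If $E\subseteq X$ has finite width $w$, then for every $n$
the set
\[
  s[E]\cap L_n\subseteq s[E\cap D_n]\cup\{(0|0)\}
\]
has at most $w+1$ elements, as $D_n$ lies in a single line. Thus
$s\in\C_I$.

Since $\ran(h)\subseteq s[f[A^p]]$, we can choose, for each tuple $u$
in the domain of $h$, points $e_1(u),\ldots,e_p(u)\in A$ with
\[
  h(u)=s\bigl(f(e_1(u),\ldots,e_p(u))\bigr).
\]
The operations $e_1,\ldots,e_p$ take their values in $A\in I$, so they
belong to $\C_I$. This expresses $h$ as a composition of $f$ and
members of $\C_I$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGHP}
M.~Beiglb\"ock, M.~Goldstern, L.~Heindorf and M.~Pinsker,
\emph{Clones from ideals},
Internat. J. Algebra Comput. \textbf{19} (2009); arXiv:0802.3822.

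\bibitem{CH}
G.~Cz\'edli and L.~Heindorf,
\emph{A class of clones on countable sets arising from ideals},
Studia Sci. Math. Hungar. \textbf{37} (2001).

\bibitem{survey}
M.~Goldstern and M.~Pinsker,
\emph{A survey of clones on infinite sets},
Algebra Universalis \textbf{59} (2008); arXiv:math/0701030.

\bibitem{GP}
M.~Goldstern and M.~Pinsker,
\emph{Ideal clones: Solution to a problem of Cz\'edli and Heindorf},
Studia Sci. Math. Hungar. \textbf{47} (2010); arXiv:0805.0551.

\bibitem{GS}
M.~Goldstern and S.~Shelah,
\emph{Clones on regular cardinals},
Fund. Math. \textbf{173} (2002); arXiv:math/0005273.

\bibitem{Ros}
I.~G.~Rosenberg,
\emph{The set of maximal closed classes of operations on an infinite
set $A$ has cardinality $2^{2^{|A|}}$},
Arch. Math. (Basel) \textbf{27} (1976).

\end{thebibliography}

\end{document}
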